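\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\ecat}{\mathbf{ECat}}
\newcommand{\pecat}{\mathbf{PECat}}
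\newcommand{\lmod}{\mathbf{LMod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Algn}{\Alg_{E_n}}
\newcommand{\bc}[2]{{}^{#1}#2}

\begin{document}

\title{Centers of enriched $E_n$-monoidal higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Yuan, Zhang and Zheng computed the $E_0$-, $E_1$- and $E_2$-centers of ordinary enriched categories, the first two under an existence condition, and predicted an extension to higher categories. We prove this extension for every $n$, over backgrounds that may be monoidal $(\infty,m)$-categories. We also examine the existence condition. It is not needed if hom objects are allowed to be presheaves, and it is automatic for small categories over presentable backgrounds. It is necessary if the background has certain colimits, but not in general. An absorbing initial object in the background is enough to make it necessary exactly when $n\le 1$.
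\end{abstract}

\tableofcontents

\section{Introduction}

An enriched category has its hom objects in a monoidal category, called its base \cite{Kel82} or its \emph{background}. Classically the background is fixed and symmetric. Monoidal categories over a braided background were studied by Morrison and Penneys \cite{MP19}, and Kong and Zheng \cite{KZ18} defined a Drinfeld center for them.

\smallskip
Kong, Yuan, Zhang and Zheng \cite{KYZZ} gave centers of enriched categories a universal property by letting the background vary. Working in the 2-category $\ecat$ of all ordinary enriched categories, they computed the $E_n$-center of an enriched $E_n$-monoidal category for $n=0,1,2$, with a separate construction for each $n$. For $n=0,1$ they assume that certain hom objects exist. These assumptions are called (CE0) and (CE1), and only their sufficiency is proved. The last remark of \cite{KYZZ} predicts a generalization to enriched $E_n$-monoidal higher categories, which occur in the theory of quantum liquids \cite{KZ22}. Lurie's existence theorem for centers \cite[Section 5.3.1]{Lur17} covers categories enriched in a fixed presentable symmetric base. It does not apply directly to $\ecat$, whose tensor product does not preserve colimits. We know of no earlier proof of the prediction.

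\medskip
In this work we prove the prediction and determine the role of the existence condition. Let $n\ge0$, let $B$ be an $E_{n+1}$-monoidal $(\infty,m)$-category, and let $C$ be an $E_n$-monoidal $B$-category. Linear and spectral backgrounds are allowed as well.
\begin{enumerate}
\item We construct a category $\Gamma_n(C)$ whose hom objects are presheaves on the center $\FZ_{n+1}(B)$. Among categories enriched in presheaves it is always the $E_n$-center of $C$. It is the $E_n$-center in $\ecat$ when these presheaves are representable, a condition that we call (CE$n$) (Theorem \ref{thm:main}).

\item Suppose that $C=\bc{B}{M}$ comes from a $B$-module $M$ with internal homs, whose action is given by $\varphi\colon B\to\FZ_n(M)$. If $n\geq1$, or if $B$ is rigid, the center is
\[
\FZ_n(\bc{B}{M})\simeq \bc{\FZ_{n+1}(B)}{\FZ_{n+1}(\varphi)} ,
\]
where $\FZ_{n+1}(\varphi)$ is the centralizer of $\varphi$ (Theorem \ref{thm:canonical}). This contains the three formulas of \cite{KYZZ}.

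\item Condition (CE$n$) is automatic if $B$ is a presentably monoidal $\infty$-category and $C$ is small (Theorem \ref{thm:presentable}). It is necessary as well as sufficient if $B$ has colimits indexed by the path spaces of the configuration space of $\mathbb{R}^n$, compatibly with its tensor product (Theorem \ref{thm:necessary}). For $n\le1$ this only asks for an initial object that absorbs tensor products. In particular, the theorems of \cite{KYZZ} have converses over all additive monoidal backgrounds.

\item One might hope that (CE$n$) is necessary for every background. This is false for each $n$. For $n\ge2$ it is false even in the presence of an absorbing initial object (Example \ref{expl:low} and Theorem \ref{thm:sharp}). The latter counterexample uses Miller's solution of the Sullivan conjecture.
\end{enumerate}

\medskip
Section \ref{sec:centers} treats centralizers in symmetric monoidal $\infty$-categories and in families of them. Section \ref{sec:enriched} sets up enriched higher categories and the canonical construction. Section \ref{sec:main} computes the $E_n$-centers. Section \ref{sec:existence} studies the condition (CE$n$).

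\medskip
From now on, ``category'' means $\infty$-category unless we say ``ordinary''. We write $\CS$ for spaces, $\cat$ for small categories, and $\PR$ for presentable categories and cocontinuous functors, with Lurie's tensor product. We use the additivity theorem $\Alg_{E_{n+1}}\simeq\Algn\circ\Alg\simeq\Alg\circ\Algn$ \cite[Theorem 5.1.2.2]{Lur17} without comment.

\section{Centers in $\infty$-categories}\label{sec:centers}

In this section, we recall centralizers, prove that they exist in suitable Grothendieck constructions, and compute the center of a module.

\subsection{Definitions and basic properties}

Let $\BC$ be a symmetric monoidal category. The tensor unit is initial in $\Algn(\BC)$.

\begin{defn}
Let $f\colon X\to Y$ be a morphism in $\Algn(\BC)$. For $L\in\Algn(\BC)$, the space $\Act_f(L)$ of \emph{unital actions} is the fiber of $\Map(L\otimes X,Y)\to\Map(X,Y)$ over $f$. A \emph{centralizer} $\FZ_n(f)$ is an object representing $\Act_f$. We write $e\colon \FZ_n(f)\otimes X\to Y$ for the universal action and $i\colon\FZ_n(f)\to Y$ for its restriction along the unit of $X$. The \emph{$E_n$-center} of $X$ is $\FZ_n(X)=\FZ_n(\id_X)$.
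\end{defn}

For $n=0$, the space $\Act_f(L)$ does not depend on the base points of $X$ and $Y$.

\begin{thm}[Lurie, Francis]\label{thm:lurie}
\leavevmode
\begin{enumerate}
\item If $\FZ_n(X)$ exists, it is an $E_{n+1}$-algebra, and $E_{n+1}$-maps $L\to\FZ_n(X)$ classify $L$-module structures on $X$ in $\Algn(\BC)$. Such a map is an equivalence if and only if the underlying unital action is universal \cite[Proposition 5.3.1.8]{Lur17}.
\item If $\BC$ is presentably symmetric monoidal, all centralizers exist \cite[Corollary 5.3.1.15]{Lur17}.
\item In that case, for $n\geq 1$, the object $\FZ_n(X)$ is the totalization of internal homs $[R^{\otimes\bullet}\otimes X,X]$, and its projection to $[X,X]$ is adjoint to $e$. Here $R=\int_{S^{n-1}\times\mathbb{R}}X$ is a small colimit of tensor powers of $X$ (\cite[Theorem 5.3.1.30]{Lur17} and \cite[Section 3]{Fra13}).
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:adj}
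Let $F$ be a symmetric monoidal functor with right adjoint $R$. Let $f\colon FX\to Y$ be a morphism of $E_n$-algebras with adjoint $f'\colon X\to RY$. If $\FZ_n(f)$ exists, then $\FZ_n(f')\simeq R\,\FZ_n(f)$.
\end{lem}

\begin{proof}
The adjunction passes to $E_n$-algebras and gives $\Act_{f'}(L)\simeq\Act_f(FL)$.
\end{proof}

A morphism $q$ is an \emph{epimorphism} if each $\Map(q,Y)$ is an inclusion of components. A functor, possibly enriched, that has a fully faithful right adjoint is an epimorphism, because precomposition with it is fully faithful.

\begin{lem}\label{lem:epi}
Let $\BK$ be presentably symmetric monoidal. Let $\BC$ be either $\BK$ or the category $\lmod(\BK)$ of pairs consisting of an algebra and a left module. Let $n\ge1$, and let $X\xrightarrow{q}X'\xrightarrow{f}Y$ be morphisms in $\Algn(\BC)$. If the underlying morphisms of $q$ in $\BK$ are epimorphisms, then $\Act_f\simeq\Act_{fq}$.
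\end{lem}

\begin{proof}
Since $\BK$ is closed, a tensor product of epimorphisms is an epimorphism. Regard algebras as functors to the category of operators $\BK^\otimes$. Then $L\otimes q$ is a pointwise epimorphism for every $L$. A space of natural transformations is an end of mapping spaces. Hence $\Map(L\otimes X',Y)\to\Map(L\otimes X,Y)$ is an inclusion of components, and its image consists of the maps whose underlying morphisms in $\BK$ factor through $L\otimes q$.

This applies also to $L=\one$, so $\Act_f(L)\to\Act_{fq}(L)$ is an inclusion of components. Let $g\in\Act_{fq}(L)$. As $n\geq1$, the algebra $Y$ has a multiplication $\mu$, and $g\simeq\mu\circ(g|_L\otimes fq)$ in $\BC$. So $g$ lies in the image.
\end{proof}

Let $\CJ$ be a set of small categories. Small categories with $\CJ$-colimits form a presentably symmetric monoidal category $\cat^{\CJ}$, and the free functor $F\colon\cat\to\cat^\CJ$ is symmetric monoidal \cite[Sections 4.8.1, 4.8.4]{Lur17}.

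\begin{cor}\label{cor:colim}
For $k\ge1$ and $B\in\Alg_{E_k}(\cat^\CJ)$, the $E_k$-centers of $B$ in $\cat^\CJ$ and in $\cat$ agree.
\end{cor}

\begin{proof}
By Lemma \ref{lem:adj}, the center in $\cat$ is the centralizer in $\cat^\CJ$ of the counit $FB\to B$. The Yoneda embedding is a fully faithful right adjoint of the counit. So the counit is an epimorphism in $\cat$, and hence in $\cat^\CJ$. Apply Lemma \ref{lem:epi}.
\end{proof}

\subsection{Centralizers in families}

Let $\Phi$ be a lax symmetric monoidal functor from $\BC$ to large categories. Its Grothendieck construction $\int\Phi$ has objects $(A,X)$ with $X\in\Phi(A)$. A morphism $(A,X)\to(B,Y)$ consists of $g\colon A\to B$ and $g_*X\to Y$. The tensor product is $(A,X)\otimes(B,Y)=(A\otimes B,X\boxtimes Y)$. An $E_n$-algebra in $\int\Phi$ consists of $A\in\Algn(\BC)$ and an $E_n$-algebra in the $E_n$-monoidal category $\Phi(A)$.

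Let $f\colon(A,X)\to(B,Y)$ be a morphism of $E_n$-algebras over $\hat f\colon A\to B$. For $\alpha\in\Act_{\hat f}(D)$ and $L\in\Algn(\Phi(D))$, the fiber of $\Act_f(D,L)\to\Act_{\hat f}(D)$ over $\alpha$ is
\begin{equation}\label{eq:act}
\Act_f^\alpha(L)=\operatorname{fib}_f\Bigl(\Map\bigl(\alpha_*(L\boxtimes X),Y\bigr)\to\Map\bigl(\alpha_*(\one\boxtimes X),Y\bigr)\Bigr).
\end{equation}

\begin{lem}\label{lem:fib}
The centralizer $\FZ_n(f)$ exists if and only if $Z=\FZ_n(\hat f)$ exists, with universal action $e$, and $\Act^e_f$ is represented by some $T\in\Algn(\Phi(Z))$. In that case $\FZ_n(f)=(Z,T)$. Moreover $\Act^\alpha_f(L)\simeq\Map(h_*L,T)$, where $h\colon D\to Z$ classifies $\alpha$.
\end{lem}

\begin{proof}
We have $\Act_f(D,\one)\simeq\Act_{\hat f}(D)$ and $\Map((D,\one),(Z,T))\simeq\Map(D,Z)$. So if $(Z,T)$ represents $\Act_f$, then $Z$ represents $\Act_{\hat f}$.

Now assume that $Z=\FZ_n(\hat f)$ exists. A point of $\Act^e_f(T)$ induces a map $\Map((D,L),(Z,T))\to\Act_f(D,L)$ over the equivalence $\Map(D,Z)\simeq\Act_{\hat f}(D)$. On the fibers over $h$, it is
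\[
\Map(h_*L,T)\to\Act^e_f(h_*L)\simeq\Act^\alpha_f(L).
\]
All these maps are equivalences if and only if $T$ represents $\Act_f^e$.
\end{proof}

The next proposition is a variant of \cite[Theorem 5.3.1.14]{Lur17} for an arbitrary pairing. For an uncountable regular cardinal $\kappa$, let $\PR^\kappa\subset\PR$ consist of the $\kappa$-compactly generated categories and the functors that preserve $\kappa$-compact objects. It is presentably symmetric monoidal. The functor $\CA\mapsto\CA^\kappa$ identifies it with the category $\cat^\kappa$ of small categories with $\kappa$-small colimits. Every small diagram of algebras in $\PR$ lies in $\PR^\kappa$ for some $\kappa$ \cite[Section 5.3.2]{Lur17}.

\begin{prop}\label{prop:key}
Let $\alpha\colon\CD\otimes\CA\to\CB$ be a morphism in $\Algn(\PR)$. Let $X\in\Algn(\CA)$ and $Y\in\Algn(\CB)$, and let $f\colon\alpha(\one\boxtimes X)\to Y$ be a morphism of algebras. Then the functor $\Act^\alpha_f$ on $\Algn(\CD)$ given by \eqref{eq:act} is representable.
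\end{prop}

\begin{proof}
Choose $\kappa$ so that $\alpha$ lies in $\Algn(\PR^\kappa)$. Let $\BT$ be the Grothendieck construction of the forgetful functor from $\PR^\kappa$ to large categories. Its objects are the pairs $(\CA,a)$ with $a\in\CA$.

The category $\BT$ is presentable. Indeed, an object $a\in\CA=\mathrm{Ind}_\kappa(\CA^\kappa)$ gives a right fibration $(\CA^\kappa)_{/a}\to\CA^\kappa$, which is a morphism in $\cat^\kappa$. Conversely, the source of a right fibration in $\cat^\kappa$ is $\kappa$-filtered, so the corresponding presheaf is a $\kappa$-ind-object. Thus $\BT$ is the full subcategory of $\Fun([1],\cat^\kappa)$ on the right fibrations. Being a right fibration is locality with respect to a small set of morphisms, which proves the claim.

The category $\BT$ is also closed. The internal hom from $(\CA,a)$ to $(\CB,b)$ is $([\CA,\CB],r(b))$, where $[\CA,\CB]$ is the internal hom of $\PR^\kappa$ and $r$ is the right adjoint of evaluation at $a$. To see this, note that a morphism $(\CD,d)\otimes(\CA,a)\to(\CB,b)$ consists of $g\colon\CD\to[\CA,\CB]$ and a map $g(d)(a)\to b$, that is, a map $g(d)\to r(b)$.

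By Theorem \ref{thm:lurie}(2), the morphism $f\colon(\CA,X)\to(\CB,Y)$ in $\Algn(\BT)$ has a centralizer $(\CZ,T)$. By Lemma \ref{lem:fib}, $\Act_f^\alpha(L)\simeq\Map(h(L),T)$ for a morphism $h\colon\CD\to\CZ$ in $\Algn(\PR)$. The image of $T$ under the right adjoint of $h$ therefore represents $\Act^\alpha_f$.
\end{proof}

\begin{cor}\label{cor:family}
Let $\BC$ be a symmetric monoidal category and $\Phi\colon\BC\to\PR$ a lax symmetric monoidal functor. If $\FZ_n(\hat f)$ exists, then $\FZ_n(f)$ exists and lies over it.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to $\Phi(Z)\otimes\Phi(A)\to\Phi(Z\otimes A)\xrightarrow{e_*}\Phi(B)$, and use Lemma \ref{lem:fib}.
\end{proof}

\subsection{The center of a module}

Let $\BK$ be presentably symmetric monoidal. An $E_n$-algebra $(B,M)$ in $\lmod(\BK)$ is an $E_{n+1}$-algebra $B$ acting on an $E_n$-algebra $M$. The action is classified by an $E_{n+1}$-map $\varphi\colon B\to\FZ_n(M)$.

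\begin{prop}\label{prop:module}
The $E_n$-center of $(B,M)$ in $\lmod(\BK)$ exists and is $(\FZ_{n+1}(B),\FZ_{n+1}(\varphi))$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:family} to the functor $\Alg(\BK)\to\PR$, $B\mapsto\lmod_B(\BK)$. It shows that the center exists and has the form $(\FZ_{n+1}(B),N)$.

Let $L$ be an $E_{n+1}$-algebra in $\BK$. An $E_{n+1}$-map $L\to N$ is the same as an $E_{n+1}$-map $(\one,L)\to(\FZ_{n+1}(B),N)$, hence as a $(\one,L)$-module structure on $(B,M)$. This is an $L$-module structure on the $B$-module $M$ in $\Algn(\BK)$. Commuting actions of two algebras amount to an action of their tensor product \cite[Sections 4.3.2, 4.6.3]{Lur17}. So it is the same as an $E_{n+1}$-map $L\otimes B\to\FZ_n(M)$ extending $\varphi$. These identifications are natural in $L$, and therefore $N$ represents $\Act_\varphi$.
\end{proof}

\section{Enriched higher categories}\label{sec:enriched}

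In this section, we define the higher version of $\ecat$ and an enlargement of it. We then exhibit the canonical construction as a right adjoint.

\subsection{Categories of enriched categories}

We use three known results. To state them, define a \emph{marked module} to be a triple $(\CA,\CM,S)$ with $(\CA,\CM)\in\lmod(\PR)$ and $S$ a small set of equivalence classes of objects of $\CM$. Morphisms are the morphisms of $\lmod(\PR)$ that preserve marked objects. In a tensor product, the external products of marked objects are marked. An object $x\in\CM$ is \emph{atomic} if the internal hom $[x,-]\colon\CM\to\CA$ is cocontinuous and $\CA$-linear.

\begin{itemize}
\item[(E1)] \cite{GH15,Hau23} Each monoidal category $A$ has a category $\cat(A)$ of small, Rezk complete $A$-categories. Pushforwards and external products are computed on objects and hom objects in the usual way, followed by completion. If $A\subset A'$ is a full monoidal subcategory, then $\cat(A)$ consists of the $A'$-categories with homs in $A$. These constructions give a lax symmetric monoidal functor $\cat(-)\colon\Alg(\PR)\to\PR$. The right adjoint of a pushforward $g_*$ applies the right adjoint of $g$ to hom objects.

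\item[(E2)] \cite[Theorems B--D]{RZ25} Send $(\CA,C)$ to the module $\CP_\CA(C)$ of enriched presheaves, marked by the representables. This identifies the Grothendieck construction of $\cat(-)$ with a full symmetric monoidal subcategory of marked modules. It consists of those for which the marked objects are atomic and generate $\CM$ under colimits and the action. Hom objects correspond to internal homs, and pushforward to extension of scalars.

\item[(E3)] \cite{Hei23,Hin23} For any marked module $(\CA,\CM,S)$, the internal homs make $S$ into an $\CA$-category $\CM|_S$. The $\CA$-functors $C\to\CM|_S$ are the same as the cocontinuous module functors $\CP_\CA(C)\to\CM$ that carry $\ob C$ into $S$.
\end{itemize}

Fix a presentably symmetric monoidal category $\CV$. Put $\BK=\cat(\CV)$, which is presentably symmetric monoidal by (E1). The underlying category functor $U\colon\BK\to\cat$ is lax symmetric monoidal. We write $\CP=\CP_\CS$.

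\begin{defn}
Let $\pecat$ be the Grothendieck construction of the lax symmetric monoidal functor
\[
\Alg(\BK)\to\PR,\qquad B\mapsto\cat(\CP(UB)).
\]
Following the terminology of \cite[Section 4.2.1]{Lur17}, we call its objects $(B,C)$ \emph{pseudo-enriched categories} with background $B$. If all hom presheaves $C(x,y)$ are representable, we call $C$ a \emph{$B$-category} and $(B,C)$ an \emph{enriched category}. These form a full symmetric monoidal subcategory $\ecat\subset\pecat$, the Grothendieck construction of $B\mapsto\cat(UB)$. An \emph{enriched $E_n$-monoidal category} is an $E_n$-algebra in $\ecat$.
\end{defn}

\begin{expl}
For $\CV=\Set$, we obtain the 2-category $\ecat$ of \cite{KYZZ} with its non-invertible 2-morphisms discarded. For $\CV=\CS$, the backgrounds are monoidal $\infty$-categories. If $\CV$ is the category of $(\infty,m-1)$-categories, they are monoidal $(\infty,m)$-categories, and their centers are formed among $(\infty,m)$-categories.
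\end{expl}

\begin{lem}\label{lem:full}
Let $X\xrightarrow{f}Y\xrightarrow{j}Y'$ be morphisms of $E_n$-algebras in $\BK$ or in $\pecat$. Suppose that $j$ is the inclusion of a full subcategory, with the same background in the second case. If $\FZ_n(jf)$ exists, then $\FZ_n(f)$ is its full subcategory on the objects $z$ with $e(z,x)\in Y$ for all $x\in X$. For $n\geq1$, these are the $z$ with $i(z)\in Y$.
\end{lem}

\begin{proof}
For $n\ge1$ we have $e(z,x)\simeq i(z)\otimes f(x)$. This gives the last assertion and shows that the subcategory is a subalgebra. For $n=0$ it contains the base point. A morphism factors through a full subcategory, and then uniquely, if and only if it does so on objects. Every object of $L\otimes X$ is equivalent to a pair $(l,x)$. Hence $\Act_f(L)\subset\Act_{jf}(L)$ consists of the maps from $L$ into the stated subcategory.
\end{proof}

\subsection{Canonical construction}

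There are canonical functors $\CP(UB)\to\CP_\CV(B)$, which form a monoidal natural transformation in $B\in\BK$.

\begin{defn}
Let $(B,M)\in\lmod(\BK)$, with action $\odot$. Regard $\CP_\CV(M)$ as a $\CP(UB)$-module. The \emph{canonical construction} is $\bc{B}{M}=(B,\CP_\CV(M)|_{\ob M})\in\pecat$. Its hom presheaves are $b\mapsto\Map_M(b\odot x,y)$. We say that $M$ is \emph{enriched in $B$} if each $\CV$-functor $-\odot x\colon B\to M$ has a $\CV$-enriched right adjoint $[x,-]$. In that case $\bc{B}{M}\in\ecat$.
\end{defn}

The left adjoint in the next proposition freely adjoins tensors. Versions of it appear in \cite{MPP18,Hei23}.

\begin{prop}\label{prop:env}
The canonical construction $\lmod(\BK)\to\pecat$ has a symmetric monoidal left adjoint $(B,C)\mapsto(B,\Env C)$. Every object of $\Env C$ has the form $b\odot x$ with $b\in B$ and $x\in C$. If $C$ is a $B$-category, then
\begin{equation}\label{eq:env}
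(\Env C)(a\odot x,\,b\odot y)\simeq B\bigl(a,\,b\otimes C(x,y)\bigr)\quad\text{in }\CV,
\end{equation}
and the unit $C\to\bc{B}{(\Env C)}$ is fully faithful.
\end{prop}

\begin{proof}
Let $\CM=\CP_\CV(B)\otimes_{\CP(UB)}\CP_{\CP(UB)}(C)$. By (E2), the objects $x\in C$ are atomic generators of $\CM$ over $\CP_\CV(B)$. The $\CV$-valued hom $\CM(b\odot x,-)$ is the composite of $[x,-]$ and evaluation at $b$. Both are cocontinuous and $\CV$-linear. So the objects $b\odot x$ are atomic generators of $\CM$ over $\CV$. They are closed under the action of $B$. By (E2) applied to $\CV$, they define a $B$-module $\Env C$ in $\BK$ with $\CP_\CV(\Env C)=\CM$.

The passage from $(B,C)$ to $(\CP_\CV(B),\CM)$ is a symmetric monoidal functor to modules in $\mathrm{Mod}_\CV(\PR)$, by (E2) and because extension of scalars is symmetric monoidal. The markings by the objects $b\odot x$ are compatible with morphisms and tensor products. Hence $\Env$ is a symmetric monoidal functor.

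By (E2), a morphism $(B,\Env C)\to(B',M')$ over $g\colon B\to B'$ is a cocontinuous $\CP_\CV(B)$-linear functor $\CM\to\CP_\CV(M')$ carrying each $b\odot x$ into $M'$. It is enough that it carry each $x$ into $M'$. Such functors correspond to the cocontinuous $\CP(UB')$-linear functors $\CP_{\CP(UB')}(g_*C)\to\CP_\CV(M')$ with the same property. By (E3), these are the morphisms $(B,C)\to\bc{B'}{M'}$ over $g$. This proves the adjunction.

Finally, $[x,b\odot y]\simeq b\otimes[x,y]$ in $\CP_\CV(B)$, since $x$ is atomic. If $C$ is a $B$-category, then $[x,y]$ is represented by $C(x,y)$. This gives \eqref{eq:env}, and the case $b=\one$ says that the unit is fully faithful.
\end{proof}

\section{The $E_n$-centers of enriched $E_n$-monoidal categories}\label{sec:main}

In this section, we compute the $E_n$-center, first in general and then for the canonical construction. We end by comparing with the ordinary case.

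\subsection{The general case}

Let $(B,C)$ be an enriched $E_n$-monoidal category. Then $(B,\Env C)$ is an $E_n$-algebra in $\lmod(\BK)$, so we have an $E_{n+1}$-monoidal functor $\varphi_C\colon B\to\FZ_n(\Env C)$. By Proposition \ref{prop:module}, its centralizer $\FZ_{n+1}(\varphi_C)$ is a $\FZ_{n+1}(B)$-module that acts on $\Env C$.

\begin{defn}
Let $\Gamma_n(C)$ be the full subcategory of $\bc{\FZ_{n+1}(B)}{\FZ_{n+1}(\varphi_C)}$ on the objects whose action carries $C\subset\Env C$ into itself. For $n\ge1$, these are the objects whose image in $\Env C$ lies in $C$. We say that $(B,C)$ satisfies the condition (CE$n$) if, for all $F,G\in\Gamma_n(C)$, the presheaf
\[
z\mapsto\Map(z\odot F,G)
\]
on $U\FZ_{n+1}(B)$ is representable.
\end{defn}

\begin{thm}\label{thm:main}
Let $n\ge0$, and let $(B,C)$ be an enriched $E_n$-monoidal category.
\begin{enumerate}
\item Every morphism $f$ in $\Algn(\pecat)$ has a centralizer, whose background is $\FZ_{n+1}(\hat f)$.
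\item The $E_n$-center of $(B,C)$ in $\pecat$ is $(\FZ_{n+1}(B),\Gamma_n(C))$, as an $E_{n+1}$-algebra.
\item If (CE$n$) holds, this is also its $E_n$-center in $\ecat$.
\item In general, the $E_n$-center in $\ecat$ exists if and only if there is a terminal object $T\to\Gamma_n(C)$ among the $E_n$-monoidal $\FZ_{n+1}(B)$-categories over $\Gamma_n(C)$. The center is then $(\FZ_{n+1}(B),T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The centralizer of $\hat f$ in $\Algn(\Alg(\BK))=\Alg_{E_{n+1}}(\BK)$ exists by Theorem \ref{thm:lurie}(2). Apply Corollary \ref{cor:family}.

(2) The unit $j\colon C\to\bc{B}{(\Env C)}$ is adjoint to the identity of $(B,\Env C)$. By Lemma \ref{lem:adj} and Propositions \ref{prop:module} and \ref{prop:env},
\[
\FZ_n(j)\simeq\bc{\FZ_{n+1}(B)}{\FZ_{n+1}(\varphi_C)}.
\]
Since $j$ is fully faithful, Lemma \ref{lem:full} identifies the center of $(B,C)$ with $\Gamma_n(C)$. The canonical construction is lax symmetric monoidal, so $\FZ_n(j)$ is an $E_{n+1}$-algebra acting on $\bc{B}{(\Env C)}$. Its subalgebra $\Gamma_n(C)$ acts on $C$. By Theorem \ref{thm:lurie}(1), the identification is $E_{n+1}$-monoidal.

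(3) Condition (CE$n$) says that this center lies in the full symmetric monoidal subcategory $\ecat$.

(4) By (2) and Lemma \ref{lem:fib}, we have $\Act^e_{\id}(L)\simeq\Map(L,\Gamma_n(C))$. Now apply Lemma \ref{lem:fib} to $\ecat$.
\end{proof}

\subsection{The canonical construction}

\begin{thm}\label{thm:canonical}
Let $(B,M)$ be an $E_n$-algebra in $\lmod(\BK)$, classified by $\varphi\colon B\to\FZ_n(M)$, such that $M$ is enriched in $B$. Suppose that $n\ge1$, or that every object of $B$ has left and right duals. Then
\[
\FZ_n(\bc{B}{M})\simeq\bc{\FZ_{n+1}(B)}{\FZ_{n+1}(\varphi)}
\]
as $E_{n+1}$-algebras in $\pecat$. If $\FZ_{n+1}(\varphi)$ is enriched in $\FZ_{n+1}(B)$, this is the $E_n$-center in $\ecat$.
\end{thm}

\begin{proof}
Put $C=\bc{B}{M}$, and let $\varepsilon\colon\Env C\to M$ be the counit. By Lemma \ref{lem:adj}, the center of $C$ is the canonical construction on the centralizer of $(\id_B,\varepsilon)$.

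By \eqref{eq:env}, the functor $\varepsilon$ induces equivalences
\[
(\Env C)(a\odot x,y)\simeq B(a,[x,y])\simeq M(a\odot x,y)\qquad(a\in B,\ x,y\in M).
\]
So $y\mapsto y$ is a fully faithful right adjoint of $\varepsilon$, and $\varepsilon$ is an epimorphism in $\BK$. If $n\ge1$, Lemma \ref{lem:epi} identifies the centralizer of $(\id_B,\varepsilon)$ with the center of $(B,M)$.

If $B$ has duals, the maps $b\otimes[x,y]\to[x,b\odot y]$ are invertible. Then $\varepsilon$ is an equivalence by \eqref{eq:env}, and the same identification holds for all $n$.

In both cases we conclude by Proposition \ref{prop:module} and Theorem \ref{thm:lurie}(1).
\end{proof}

\subsection{Ordinary enriched categories}

\begin{prop}\label{prop:ordinary}
For $\CV=\Set$, the conditions (CE0) and (CE1) are those of \cite[Sections 4.3, 5.3]{KYZZ}.
\end{prop}

\begin{proof}
Put $E=\Env C$. Apply Proposition \ref{prop:env} to a $B$-module $N$ and to its arrow category. It identifies module functors $E\to N$ with $B$-functors $C\to\bc{B}{N}$, and module transformations with $B$-natural transformations.

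For $n=0$, the centralizer $\FZ_1(\varphi_C)$ is the category $\Fun_B(E,E)$ of module functors. So the objects of $\Gamma_0(C)$ are the $B$-functors $C\to C$. A morphism $z\odot F\to G$ is a family of morphisms $z\to C(Fx,Gx)$ that is $B$-natural with respect to the half-braiding of $z$. Condition (CE0) of \cite{KYZZ} asks for a terminal such family.

For $n=1$, the centralizer $\FZ_2(\varphi_C)$ consists of the objects of the Drinfeld center of $E$ that have trivial double braiding with each $\varphi_C(b)$. This says that the half-braiding is a module transformation. Every object of $E$ has the form $\varphi_C(b)\otimes w$ with $w\in C$. So the objects of $\Gamma_1(C)$ are the objects of $C$ with a $B$-natural half-braiding on $C$. A morphism $z\odot x\to y$ is a morphism $z\to C(x,y)$ compatible with the half-braidings. Condition (CE1) of \cite{KYZZ} asks for a terminal such morphism with $z\in\FZ_2(B)$.
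\end{proof}

\begin{rem}
For $\CV=\Set$ and $n=2$, we have $\FZ_3(B)=B$, and $\FZ_3(\varphi_C)$ is the M\"uger center of $\Env C$. So $\Gamma_2(C)$ is the full subcategory of transparent objects of $C$, and (CE2) always holds. This explains why \cite[Section 6.2]{KYZZ} needs no hypothesis.
\end{rem}

\section{The center-existence condition}\label{sec:existence}

In this section, we give conditions under which (CE$n$) is necessary, and conditions under which it is automatic. We then show that it is not necessary in general.

\subsection{Necessity}

Let $W_n=\coprod_{k\ge0}\mathrm{Conf}_k(\mathbb{R}^n)/\Sigma_k$ be the unordered configuration space. Let $\CJ_n$ be the set of spaces of paths between two given points of $W_n$. It always contains the empty space.

\begin{defn}
A background $B$ \emph{has compatible $\CJ_n$-colimits} if it has conical $\CV$-enriched colimits indexed by the spaces in $\CJ_n$, and its tensor product preserves them in each variable.
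\end{defn}

For $n\le1$, the components of $W_n$ are contractible. The condition then says that $B$ has an \emph{absorbing} initial object $0$, that is, $0\otimes b\simeq0\simeq b\otimes0$ for all $b$. For $n=2$, the nonempty path spaces are braid groups, and the condition says that $B$ has compatible countable coproducts.

In the next two lemmas, $(B,C)$ is an enriched $E_n$-monoidal category, $B$ has compatible $\CJ_n$-colimits, and $Z=\FZ_{n+1}(B)$.

\begin{lem}\label{lem:local}
The category $Z$ has compatible $\CJ_n$-colimits, and $i\colon Z\to B$ preserves them. The hom presheaves of $\Gamma_n(C)$ lie in the full subcategory $\CZ\subset\CP(UZ)$ of presheaves that take $\CJ_n$-colimits to limits.
\end{lem}

\begin{proof}
Let $\CB'\subset\CP_\CV(B)$ consist of the $\CV$-presheaves that take $\CJ_n$-colimits to limits. By the hypothesis on $B$, this is an $E_{n+1}$-monoidal $\CV$-linear localization. It contains $B$ as a full subcategory closed under $\CJ_n$-colimits. For a suitable uncountable $\kappa$, the localization functor is a morphism of $E_{n+1}$-algebras in $\mathrm{Mod}_\CV(\PR^\kappa)$. Let $\CZ'$ be its centralizer there, which exists by Theorem \ref{thm:lurie}(2).

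By (E2) and (E3), the functor $\CP_\CV\colon\BK\to\mathrm{Mod}_\CV(\PR^\kappa)$ is symmetric monoidal and has right adjoint $\CM\mapsto\CM^\kappa$. By Lemmas \ref{lem:adj} and \ref{lem:full}, $Z$ is the full subcategory of $\kappa$-compact objects of $\CZ'$ whose image in $\CB'$ lies in $B$. The functor $\CZ'\to\CB'$ is cocontinuous, and the spaces in $\CJ_n$ are $\kappa$-small. So $Z$ is closed under $\CJ_n$-colimits in $\CZ'$. This proves the first assertion.

It follows that $\ell\colon\CP(UZ)\to\CZ$ is an $E_{n+1}$-monoidal localization. Define $\CB\subset\CP(UB)$ in the same way. Since $e(z,b)\simeq i(z)\otimes b$, the universal action induces a morphism $\bar e\colon\CZ\otimes\CB\to\CB$ in $\Alg_{E_{n+1}}(\PR)$. By (E1) and Proposition \ref{prop:key}, the functor $\Act^{\bar e}_{\id}$ is represented by some $\Gamma'\in\Algn(\cat(\CZ))$. The homs of $C$ lie in $\CB$. Hence, for every $L\in\Algn(\cat(\CP(UZ)))$,
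\[
\Act^e_{\id}(L)\simeq\Act^{\bar e}_{\id}(\ell_*L)\simeq\Map(\ell_*L,\Gamma')\simeq\Map(L,\Gamma').
\]
Therefore $\Gamma_n(C)\simeq\Gamma'$.
\end{proof}

\begin{lem}\label{lem:free}
If $K$ is a $Z$-category, so is the free $E_n$-algebra $\Free(K)$ on $K$ in $\cat(\CZ)$.
\end{lem}

\begin{proof}
We have $\Free(K)=\colim_{w\in W_n}K_w$, where $K_w$ is the tensor product of copies of $K$ placed at the points of $w$ \cite[Section 3.1.3]{Lur17}. Each $K_w$ is a $Z$-category.

Form the colimit $\CM=\colim_w\CP_\CZ(K_w)$ of presentable $\CZ$-modules, with insertions $\iota_w$. As $W_n$ is a space, $\CM$ is also the limit of this diagram, and the projection $\pi_w$ is right adjoint to $\iota_w$. The $\pi_w$ are cocontinuous, $\CZ$-linear and jointly conservative. So the objects $\iota_wx$ with $x\in K_w$ are atomic generators of $\CM$. By (E2), they form the colimit of the $K_w$ in $\cat(\CZ)$.

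The formula for a left Kan extension along $\{w'\}\to W_n$ gives $\pi_w\iota_{w'}\simeq\colim_\gamma\gamma_*$, where $\gamma$ ranges over the space of paths from $w'$ to $w$. Since $x$ is atomic,
\[
\Free(K)(\iota_wx,\iota_{w'}y)\simeq[x,\pi_w\iota_{w'}y]\simeq\colim_{\gamma}K_w(x,\gamma_*y).
\]
This is a $\CJ_n$-colimit in $\CZ$ of objects of $Z$, so it lies in $Z$.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $(B,C)$ be an enriched $E_n$-monoidal category such that $B$ has compatible $\CJ_n$-colimits. Then $(B,C)$ has an $E_n$-center in $\ecat$ if and only if it satisfies (CE$n$).
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(3). Suppose that the center exists, and let $T\to\Gamma=\Gamma_n(C)$ be as in Theorem \ref{thm:main}(4). By Lemma \ref{lem:local}, this is a morphism in $\Algn(\cat(\CZ))$. By Lemma \ref{lem:free}, its universal property applies to $\Free(K)$ for every $Z$-category $K$. So $\Map(K,T)\to\Map(K,\Gamma)$ is an equivalence.

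Take $K$ to be the unit $Z$-category. We find that $T\to\Gamma$ is an equivalence on spaces of objects. Next, for $z\in Z$, take the category $K$ with objects $u,v$ and
\[
K(u,u)=K(v,v)=\one,\qquad K(u,v)=z,\qquad K(v,u)=0.
\]
A $\CZ$-functor from $K$ to $T$ consists of objects $x,y$ and a morphism $z\to T(x,y)$, and likewise for $\Gamma$. So $T(x,y)\to\Gamma(x,y)$ is an equivalence of presheaves on $UZ$. Hence $\Gamma\simeq T$ is a $Z$-category.
\end{proof}

\begin{cor}\label{cor:ordinary}
Let $n\le1$, and let $(B,C)$ be an ordinary enriched $E_n$-monoidal category whose background has an absorbing initial object. Its $E_n$-center in the sense of \cite{KYZZ} exists if and only if the condition (CE$n$) of \cite{KYZZ} holds.
\end{cor}

\begin{proof}
A terminal object of a 2-category remains terminal when the non-invertible 2-morphisms are discarded. So necessity follows from Theorem \ref{thm:necessary} and Proposition \ref{prop:ordinary}. Sufficiency is proved in \cite[Sections 4.4, 5.4]{KYZZ}.
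\end{proof}

\begin{expl}
Let $B$ be the category of finite-dimensional vector spaces over a field $k$. Let $C$ have object set $\mathbb{N}$, with $C(x,x)=k$ and $C(x,y)=0$ for $x\ne y$. The endomorphism presheaf of $\id_C$ is $\mathrm{Hom}(-,k^{\mathbb{N}})$, which is not representable in $\FZ_1(B)=B$. So $C$ has no $E_0$-center in $\ecat$.
\end{expl}

\subsection{Presentable backgrounds}

In this subsection we pass to a larger universe, and take $\CV$ to be its category of spaces. A presentably monoidal category is then an admissible background.

\begin{thm}\label{thm:presentable}
Let $B\in\Alg_{E_{n+1}}(\PR)$, and let $C$ be a small $E_n$-monoidal $B$-category. Then (CE$n$) holds. The $E_n$-center of $(B,C)$ in $\ecat$ is a small category enriched in the presentable category $\FZ_{n+1}(B)$.
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:colim} with $\CJ$ the collection of all small categories. It shows that $Z=\FZ_{n+1}(B)$ is also the center of $B$ among cocomplete categories. There, presentable categories are closed under tensor products, internal homs, and small limits and colimits. So $Z$ is presentable by Theorem \ref{thm:lurie}(3), and $e$ is a morphism $Z\otimes B\to B$ in $\Alg_{E_{n+1}}(\PR)$.

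By (E1), $e$ induces a pairing of the presentable categories of small $Z$-categories and small $B$-categories. Proposition \ref{prop:key} gives a small $E_n$-monoidal $Z$-category $T$ that represents $\Act^e_{\id}$ on small $E_n$-monoidal $Z$-categories. Its action gives a morphism $T\to\Gamma_n(C)$, which induces an equivalence on maps from each of them. The proof of Theorem \ref{thm:necessary} only tests with free algebras on categories with one or two objects, and these are small. So that proof gives $T\simeq\Gamma_n(C)$.
\end{proof}

\subsection{Counterexamples}

For $n\le1$, the initial object cannot be omitted from Corollary \ref{cor:ordinary}.

\begin{expl}\label{expl:low}
Let $\CV=\Set$, and let $B$ be the cartesian monoidal category of nonempty finite sets. A half-braiding in $B$ is determined by its naturality with respect to points, so $\FZ_1(B)=\FZ_2(B)=B$. A $B$-category is an ordinary category with nonempty finite hom sets. For such categories $\Act^e_{\id}(L)\simeq\Map(L,\FZ_n(C))$, where $\FZ_n(C)$ is the unenriched center.

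Suppose that $\FZ_n(C)$ has finite hom sets. Let $T\subset\FZ_n(C)$ be the full subcategory of objects that admit morphisms both to and from the unit. It is an $E_n$-monoidal $B$-category, and every $E_n$-monoidal functor from a $B$-category to $\FZ_n(C)$ lands in it. By Lemma \ref{lem:fib}, $(B,T)$ is the $E_n$-center of $(B,C)$ in $\ecat$. It is a center in the sense of \cite{KYZZ} too, because a 2-morphism compatible with the actions is invertible after evaluation on $B$ and $C$, hence invertible. On the other hand, (CE$n$) fails as soon as $\FZ_n(C)$ has an empty hom set. This happens in the following cases.
\begin{itemize}
\item For $n=0$, let $C$ be the group $\mathbb{Z}/2$, viewed as a category with one object. There is no natural transformation from the identity to the trivial endomorphism.
\item For $n=1$, let $C$ be the category of finite-dimensional $\mathbb{F}_3$-vector spaces under $\oplus$. Both $\id$ and $-\id$ are half-braidings on the unit $0$, and there is no morphism between these two central objects.
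\end{itemize}
\end{expl}

For $n\geq2$ we use McGibbon's extension \cite{McG96} of Miller's theorem \cite{Mil84}. It states that $\Map_*(K,X)$ is contractible if $K$ is a connected infinite loop space with torsion fundamental group and $X$ is the profinite completion of a finite nilpotent complex.

\begin{thm}\label{thm:sharp}
Let $\CV=\CS$ and $n\ge2$. There is an enriched $E_n$-monoidal category whose background has an absorbing initial object, which has an $E_n$-center in $\ecat$, and which does not satisfy (CE$n$).
\end{thm}

\begin{proof}
We write $\mathrm{B}^k$ for $k$-fold delooping. For a grouplike $E_{n+1}$-space $H$, let $H_+\subset\CP(H)$ consist of the representable presheaves and the empty presheaf. This is $H$ with an absorbing initial object freely adjoined. We regard $\bc{H}{H}$ as an $E_n$-monoidal $H_+$-category.

Let $X$ be the profinite completion of $S^{n+2}$, and put
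\[
G=\Omega^{n+1}X,\qquad B=G_+,\qquad C=\bc{G}{G}.
\]
Since $G$ is connected, $C$ is the unit $B$-category.

\smallskip
\emph{Step 1: the center of the background.} By Lemma \ref{lem:adj}, the center of $G$ can be computed in $\CS$. The functor $\mathrm{B}^{n+1}$ preserves products and is left adjoint to $\Omega^{n+1}$. So unital actions of an $E_{n+1}$-space $L$ on $G$ are pointed maps $\mathrm{B}^{n+1}L\to(\Map(X,X),\id)$. Hence
\[
G':=\FZ_{n+1}(G)=\Omega^{n+1}(\Map(X,X),\id),
\]
and $i\colon G'\to G$ is evaluation at the base point. By the universal property of completion, $\Map_*(X,X)\simeq\Map_*(S^{n+2},X)$. So the fiber of $i$ is $\Omega^{2n+3}X$. The sphere has nonzero finite homotopy groups in arbitrarily high degrees \cite{Ser53}. Therefore $i$ is not an equivalence.

We claim that $\FZ_{n+1}(B)=G'_+$. By Corollary \ref{cor:colim} with $\CJ=\{\varnothing\}$, this center can be computed in $\cat^\CJ$. So it has an absorbing initial object, which the functor to $B$ preserves. By Lemma \ref{lem:adj}, it is also the centralizer of $G\to B$ in $\cat$. By Lemma \ref{lem:full}, its part over $G$ is $G'$. The functor to $B$ is conservative, by Theorem \ref{thm:lurie}(3) and the formula $e(z,b)\simeq i(z)\otimes b$. So every object over $0$ is initial. There are no morphisms from $G'$ to the initial object, because $B$ has none from $G$. This proves the claim.

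\smallskip
\emph{Step 2: for $H=G$ or $G'$, the category $\bc{H}{H}$ is terminal among $E_n$-monoidal $H_+$-categories.} Let $L$ be an $E_n$-monoidal $H_+$-category, viewed as a pseudo-enriched category with background $H$. Let $P$ be its pushforward along $H\to *$. The mapping spaces of $P$ are empty or contractible, so $P$ is a poset. As $n\ge2$, the Eckmann--Hilton argument makes $P$ a commutative monoid in posets. Hence $K=\mathrm{B}^n|P|$ is an $(n-1)$-connected infinite loop space.

The orbit map exhibits the module $(H,H)$ as the pullback of
\[
(H,*)\longrightarrow(*,\mathrm{B}H)\longleftarrow(*,*)
\]
in $\Algn(\lmod(\cat))$. The canonical construction preserves this pullback, and $\bc{H}{*}$ is the terminal pseudo-enriched category with background $H$. So $\Map(L,\bc{H}{H})$ is a path space in
\[
\Map_{E_n}(P,\mathrm{B}H)\simeq\Map_*(K,\mathrm{B}^{n+1}H).
\]
It suffices to show that this last space is contractible.

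For $H=G$ we have $\mathrm{B}^{n+1}H=X$, and McGibbon's theorem applies because $K$ is simply connected. It follows that $X\simeq\Map(K,X)$, and hence that $\Map_*(K,(\Map(X,X),\id))$ is contractible. For $H=G'$, the space $\mathrm{B}^{n+1}H$ is the $n$-connected cover of $(\Map(X,X),\id)$. The fiber of this covering map is $(n-1)$-truncated, so the space of pointed maps from $K$ to the fiber is contractible as well. This completes Step 2.

\smallskip
\emph{Step 3: conclusion.} By Step 2 for $G$, the space $\Act^e_{\id}(L)$ is contractible for every $E_n$-monoidal $G'_+$-category $L$. By Step 2 for $G'$, this functor is represented by $T=\bc{G'}{G'}$. So $(G'_+,T)$ is the $E_n$-center of $(B,C)$ in $\ecat$, by Lemma \ref{lem:fib}. Its map to $(B,C)$ is the one induced by $i$, again by Step 2.

If (CE$n$) held, $(G'_+,T)$ would also be the center in $\pecat$. Test this with $(*,L)$, where $L$ is any $E_n$-monoidal category. Maps from $(*,L)$ to $(G'_+,T)$ are $E_n$-monoidal functors from $L$ to the underlying category $G'$ of $T$. Since $C$ is the unit $B$-category, \eqref{eq:act} shows that unital actions of $(*,L)$ on $(B,C)$ are $E_n$-monoidal functors from $L$ to the underlying category $G$ of $C$. So $i\colon G'\to G$ would be an equivalence, contrary to Step 1.
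\end{proof}

\begin{rem}
For backgrounds without compatible $\CJ_n$-colimits, the only exact existence criterion we have is Theorem \ref{thm:main}(4). As in the computations of \cite{KYZZ}, all changes of background here are strong monoidal. We have not treated centers with respect to lax monoidal changes.
\end{rem}

\end{document}
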